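\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EW}{\mathbb{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}

\title{Minimax Separation Rates for Testing\\ Any Hypothesis on $m$ Quadratic Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the complexity of a composite null hypothesis affects the minimax separation rate in Gaussian models with noise level $1/\sqrt n$. Let the null hypothesis on a mean vector in $\R^d$ be an arbitrary condition on the values of $m$ quadratic polynomials. No convexity, definiteness, commutativity or regularity is assumed. For $m\le d/\ln^5(ed)$ we show that the worst-case Euclidean separation rate is
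$$\rho^\ast\asymp\frac{(dm)^{1/4}}{\sqrt n},$$
and that one estimator of the mean yields a test at this rate for every such condition. In the white noise model over a Sobolev ball of smoothness $t$, the rate is $(\sqrt m/n)^{t/(2t+1/2)}$ for functionals that act level by level on the wavelet coefficients. For $m=1$ this contains Gutzeit's rate for testing Sobolev regularity, and as $m$ grows it moves from the rate of signal detection to that of estimation. The upper bounds follow from a theorem on arbitrary closed null sets, in which the metric entropy of the null is replaced by the number of linear relations needed to describe its normal vectors.
\end{abstract}

\noindent\textbf{MSC:} 62G10, 62C20.\\
\textbf{Keywords:} minimax hypothesis testing, composite null hypothesis, quadratic functionals, Gaussian white noise, Sobolev ball.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
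Let $n\ge1$. We consider the white noise model
\begin{equation}\label{eq:wn}
\dx Y(x)=f(x)\,\dx x+\frac1{\sqrt n}\,\dx W(x),\qquad x\in[0,1],
\end{equation}
with unknown $f\in L_2([0,1])$ and a standard Brownian motion $W$, and its finite-dimensional counterpart
\begin{equation}\label{eq:seq}
X=\theta+\frac{1}{\sqrt n}\,g,\qquad \theta\in\R^d,\quad g\sim\mathcal N(0,I_d).
\end{equation}

\paragraph{Testing problem}~\\
Let $\Theta=\R^d$ in model \eqref{eq:seq}, and let $\Theta$ be the Sobolev ball $B_t(R)$ of section \ref{s:setting} in model \eqref{eq:wn}. For a non-empty set $C$ we test
\begin{equation}\label{eq:test}
H_0:\ \theta\in C\cap\Theta\qquad\text{vs.}\qquad H_1:\ \theta\in\Theta,\ \dist(\theta,C)>\rho,
\end{equation}
where $\dist$ is the Euclidean or the $L_2$ distance. Fix $\eta\in(0,1)$. The separation rate is
$$\rho^\ast(C)=\inf\Big\{\rho>0:\ \exists\text{ test }\varphi\text{ with }\sup_{H_0}\PR_\theta(\varphi=1)+\sup_{H_1}\PR_\theta(\varphi=0)\le\eta\Big\}.$$
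Tests and estimators may be randomised. In model \eqref{eq:seq}, a single point has rate $d^{1/4}/\sqrt n$, and no set requires more than the estimation rate $\sqrt{d/n}$. We ask which feature of a large set $C$ keeps $\rho^\ast(C)$ close to the first of these two values.

\paragraph{Related questions and literature}~\\
For the null $\{0\}$ in model \eqref{eq:wn}, the rate is $n^{-t/(2t+1/2)}$. We refer to \cite{IS03,Bar02}, and to \cite{APV26} for recent work on general alternatives to a simple null.

The general method for composite nulls is due to Gayraud and Pouet \cite{GP05}; see also Bull and Nickl \cite{BN13}. It covers $C$ by small balls and bounds $\rho^\ast(C)$ by the detection rate plus the rate of estimation over $C$. For sets as large as a ball of radius $\sqrt{d/n}$ it does not improve on estimation. For some nulls little improvement is possible. This is the case for positivity, monotonicity and convexity \cite{JN02}, for the orthant \cite{BCG18} and for suitable $\ell_1$-balls \cite{KMWB25}.

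Other large nulls cost nothing. Carpentier \cite{Car15} and Gutzeit \cite{Gut19} proved that a ball of smoothness $s>t$, of $(2,\infty)$-type and $(2,2)$-type respectively, can be tested at the detection rate. This holds even for $s<2t$, where estimation over the null is slower. The motivation given in \cite{Gut19} is to understand the effect of the complexity of the null. Comminges and Dalalyan \cite{CD13} treat a null $Q(f)=0$ for one diagonal quadratic functional, with separation measured by $|Q(f)|$. Blanchard, Carpentier and Gutzeit \cite{BCG18} bound $\rho^\ast(C)$ for convex $C$ through a rolling ball condition. They observe that this condition misses the rate of the Euclidean ball, and they ask for a finer concept. The theory of smooth functionals \cite{KZ21} does not provide one, since $\dist(\cdot,C)$ is in general only Lipschitz.

We show that the phenomenon of \cite{Gut19} holds for every hypothesis expressed through a bounded number $m$ of quadratic polynomials, and we determine the price of letting $m$ grow. Behind this is an upper bound for all closed sets, in terms of an entropy that stays small on quadrics of any size. We know of no earlier bound below $\sqrt{d/n}$ for general systems of quadratic constraints. Our lower bounds are worst-case bounds: they show that the rate is attained at each level of complexity, but not by every individual set.

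\section{Setting}\label{s:setting}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The semidefinite order is $\preceq$, and $B_+$ is the positive part of a symmetric matrix $B$. The letter $c$ and the symbols $\lesssim,\gtrsim,\asymp$ involve constants that depend only on $\eta$, and also on $t$ and $R$ in model \eqref{eq:wn}.

\paragraph{Quadratic hypotheses}~\\
A map $q:\R^d\to\R^m$ is \emph{quadratic} if its components are polynomials of degree at most two. We consider nulls
$$C=q^{-1}(S),\qquad S\subseteq\R^m\text{ arbitrary}.$$
Examples are unions and intersections of $m$ ellipsoids, and real varieties cut out by $m$ quadrics, singular or not. Any statement about the norms of $k$ signals and the angles between them is also of this form, with $m=k(k+1)/2$.

\paragraph{Wavelet coefficients and Sobolev ball}~\\
As in \cite{Gut19}, take an orthonormal wavelet basis of $L_2([0,1])$ with $2^j$ elements at level $j\ge2$, and let $P_j$ be the projection on level $j$. For $t,R>0$ put
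$$B_t(R)=\Big\{f:\ \sum_{j\ge2}4^{jt}\|P_jf\|_{L_2}^2\le R^2\Big\}.$$
We list the coefficients level after level. The levels $2,\dots,J$ contain $d=2^{J+1}-4$ coefficients, and these are observed according to \eqref{eq:seq}. Note that $2^J\le d\le 2^{J+1}$. We consider two kinds of null $C=\{f:q(f)\in S\}$, each with a complexity $\mu$.
\begin{itemize}
\item[(A)] $q(f)=\sum_{j\geq 2} q^{(j)}(P_jf)$, with quadratic maps $q^{(j)}$ into $\R^m$. Here $q$ is defined where the series converges, and $\mu=m$.
\item[(B)] $q$ is any quadratic map into $\R^m$ of the first $N\ge n^2$ coefficients. Here $\mu=m\ln N$.
\end{itemize}
The null $B_s(R)$ of \cite{Gut19} is of kind (A) with $m=1$. Every relation between $m$ wavelet Sobolev norms, such as a bound on a ratio of two of them, is of kind (A) as well.

\paragraph{Charts and the entropy of a closed set}~\\
In this paragraph $n=1$. Let $N\ge d$ and regard $\R^d$ as the span of the first $d$ coordinates of $\R^N$. The case $N>d$ is needed only for nulls of kind (B).

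A \emph{chart} is a triple $(U,V,b)$, where $b\in\R^N$ and $U,V$ are commuting symmetric $N\times N$ matrices with $U^2+V^2=I$. We put $\ell(x)=Ux+b$. The chart stands for the linear relation $Vp=\ell(x)$ between $x$ and $p$, which defines an affine Lagrangian subspace of $\R^{2N}$. If $V$ is invertible, the relation says that $p$ is the gradient at $x$ of a quadratic polynomial.

A \emph{local ball} is a closed ball of radius $20\sqrt d$ in $\R^d$. A finite non-empty family $\cL$ of charts \emph{covers} a closed set $C\subseteq\R^N$ \emph{at scale $\rho$} on a local ball if, for each $x\notin C$ in that ball, there are a nearest point $\pi\in C$ and a chart in $\cL$ such that
\begin{equation}\label{eq:cover}
|Vp-\ell(x)|\le\frac{\rho^2}{\sqrt d},\qquad\text{where } p=\rho\,\frac{x-\pi}{|x-\pi|}.
\end{equation}
Let $H_C(\rho)$ be the least $H\ge1$ such that, on every local ball, $C$ is covered at scale $\rho$ by at most $e^H$ charts. It is finite for every closed set, as one sees from charts with $U=0$ and $V=I$.

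For $T\in\{U,V\}$ let $B_T$ be the upper left $d\times d$ block of the symmetric matrix $TU$. Let $\cB(\cL)$ be the set of all these blocks for the charts in $\cL$, and put
$$w(\cL)=\EW\max_{B\in\cB(\cL)}|g^\top Bg-\tr B|,\qquad g\sim\mathcal N(0,I_d).$$

\section{Main results}
\subsection{Upper Bound}
\paragraph{The test}~\\
We split the observation into two independent parts. One part locates $\theta$ in a local ball and so selects a family of charts. With the other part we form a confidence set. It consists of the vectors whose residual looks like Gaussian noise with respect to finitely many linear and quadratic statistics built from the charts; see \eqref{eq:conf}. Let $\widehat\theta$ be any point of this set. The test is
\begin{equation}\label{eq:thetest}
\varphi=\mathbf 1\{\dist(\widehat\theta,C)>\kappa\},
\end{equation}
where $\kappa$ bounds $|\dist(\widehat\theta,C)-\dist(\theta,C)|$ with probability $1-\eta/2$. Given such a bound, $\rho^\ast(C)\le2\kappa$. The confidence set may have diameter of order $\sqrt{d/n}$, and the main task is to show that $\dist(\cdot,C)$ is nevertheless almost constant on it.

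We begin with the statement for arbitrary closed sets. General $n$ reduces to $n=1$ by rescaling.

\begin{thm}\label{t:general}
Let $n=1$, $1\le H\le d\le N$ and $\rho>0$. Let $\mathcal C$ be a collection of non-empty closed subsets of $\R^N$. Suppose that on each local ball there is a family $\cL$ of at most $e^H$ charts which covers every $C\in\mathcal C$ at scale $\rho$ and satisfies
\begin{equation}\label{eq:cond}
w(\cL)+H\ln(ed)\ln^3(ed/H)\le\rho^2 .
\end{equation}
Then there is an estimator $\widehat\theta$ in model \eqref{eq:seq} such that for every $\theta\in\R^d$, with probability at least $1-\eta/2$,
$$\sup_{C\in\mathcal C}|\dist(\widehat\theta,C)-\dist(\theta,C)|\lesssim\rho .$$
In particular, there is an absolute constant $c_0$ such that for every non-empty closed $C\subseteq\R^d$ with $H_C(\rho)\le d/\ln^3(ed)$,
\begin{equation}\label{eq:lecam}
\rho^4\ge c_0\,d\,H_C(\rho)\qquad\Longrightarrow\qquad\rho^\ast(C)\lesssim\rho .
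\end{equation}
\end{thm}

Relation \eqref{eq:lecam} is a counterpart for composite testing of Le Cam's entropy equation for estimation. For quadratic hypotheses it would lose a logarithm, which the finer condition \eqref{eq:cond} removes.

\begin{thm}\label{t:quad}
Let $1\le m\le d$ and let $q:\R^d\to\R^m$ be quadratic. There is an estimator $\widehat\theta$ in model \eqref{eq:seq} such that for every $\theta\in\R^d$, with probability at least $1-\eta/2$, all non-empty sets $C=q^{-1}(S)$ satisfy
$$|\dist(\widehat\theta,C)-\dist(\theta,C)|\lesssim\frac{(dm)^{1/4}+\sqrt m\,\ln(ed)\ln^{3/2}(ed/m)}{\sqrt n}.$$
Hence, if $m\le d/\ln^5(ed)$, all of them satisfy
$$\rho^\ast(C)\lesssim\frac{(dm)^{1/4}}{\sqrt n}.$$
\end{thm}

The constants depend neither on $S$ nor on the coefficients of $q$.

\begin{thm}\label{t:wn}
In model \eqref{eq:wn}, let $C$ be of kind (A) or (B) with complexity $\mu$. There is $n_0=n_0(t,R,\eta)$ such that whenever
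\begin{equation}\label{eq:range}
n\ge n_0\qquad\text{and}\qquad\mu\le n^{\frac1{2t+1}}/\ln^5n,
\end{equation}
we have
$$\rho^\ast(C)\lesssim\Big(\frac{\sqrt\mu}{n}\Big)^{\frac{t}{2t+1/2}}.$$
\end{thm}

For $\mu=1$ this is the detection rate. At the other end of the range \eqref{eq:range} it is the estimation rate $n^{-t/(2t+1)}$, up to a power of $\ln n$.

\subsection{Remark on the relation to earlier methods}
\paragraph{Combining the constraints does not suffice}~\\
The tests of \cite{Car15,Gut19} estimate quadratic functionals that are bounded on the null and exceed their bound under the alternative. For a general system, the natural source of such functionals is Lagrangian duality, but the duality gap is unbounded. For instance, the equations
$$x_1x_2=0,\qquad x_1^2=x_2^2,\qquad x_3=Kx_1^2$$
have only the solution $0$, which is at distance $1$ from $(0,0,1)$. Yet the vector $(\pm K^{-1/2},\pm K^{-1/2},1)$ with independent signs satisfies them in expectation. So the dual bound on the squared distance is at most $2/K$. One cannot appeal to a general max--min representation either, since continuous piecewise quadratic functions need not have one \cite{LLR26}.

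\paragraph{What replaces duality}~\\
We use only first order conditions. Two points of the confidence set are joined by half an ellipse, and we differentiate $\dist(\cdot,C)$ along it. The ellipse needs a second axis which reproduces the quadratic statistics of the first and is nearly orthogonal to all relevant vectors. Lemma \ref{l:cov} supplies it. Lemma \ref{l:pack} then bounds the entropy of the charts of a quadratic map independently of the dimension.

Several ingredients are borrowed. Confidence sets defined through residuals appear for instance in \cite{DK01}. The elliptic path is modelled on the rotation argument of Maurey and Pisier \cite{Pis86}. Lemma \ref{l:cov} uses Maurey's sampling method \cite{Pis81} and a matrix inequality of Tropp \cite{Tro12}. Lemma \ref{l:pack} is a matrix analogue of Haussler's packing bound \cite{Hau95}, and its proof adapts the rank argument with tensor powers found in \cite{Alo03}.

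\subsection{Lower Bound}
\begin{thm}\label{t:low}
\emph{(i)} Let $1\le m\le d$. In model \eqref{eq:seq}, each of the following classes contains a set $C=q^{-1}(S)$, with $q:\R^d\to\R^m$ quadratic, for which
$$\rho^\ast(C)\gtrsim\frac{(dm)^{1/4}}{\sqrt n}:$$
the closed convex sets; the solution sets of at most $m$ quadratic equations; the unions of at most $2^m$ coordinate subspaces.

\emph{(ii)} In model \eqref{eq:wn}, assume \eqref{eq:range} with $n_0$ large enough. For kind (A) and every $m$, and for kind (B) and every $m\ge4$ and $N\ge n^2$, there is a null with
$$\rho^\ast(C)\gtrsim\Big(\frac{\sqrt\mu}{n}\Big)^{\frac{t}{2t+1/2}}.$$
\end{thm}

Thus the rates of Theorems \ref{t:quad} and \ref{t:wn} are exact, and non-convex hypotheses are no harder than convex ones in the worst case. The factor $\ln N$ for kind (B) shows that some restriction such as (A) is necessary in infinite dimensions. Finally, a subspace is the zero set of one quadratic form. By Lemma \ref{l:charts}, a union of $2^m$ subspaces therefore has $H_C(\rho)\lesssim m+\ln(ed)$ for $1\le\rho\le\sqrt d$. So \eqref{eq:lecam} cannot be improved for entropies of order $\ln d$ or larger.

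\section{Alternative settings}
\paragraph{Many inequalities with few active ones}~\\
Let $C\subseteq\R^d$ be closed and determined by the signs of $K$ quadratic polynomials. Suppose at most $m\geq1$ of them vanish at any point of $C$. A nearest point of $C$ is then a local minimiser of the distance on the zero set of the polynomials vanishing there. There are at most $(K+1)^m$ such zero sets, so Lemma \ref{l:charts} gives $H_C(\rho)\lesssim m\ln(eKd)$ for $1\le\rho\le\sqrt d$. Theorem \ref{t:general} yields
$$\rho^\ast(C)\lesssim\frac{(dm\ln(eKd))^{1/4}}{\sqrt n}\qquad\text{if } m\ln(eKd)\le d/\ln^3(ed).$$
Here $K$ may be much larger than $d$.

\paragraph{Tolerant testing}~\\
Our upper bounds estimate the distance itself. They therefore also apply, with the same $\rho$ and for every $\rho_0\ge0$, to testing $\dist(\theta,C)\le\rho_0$ against $\dist(\theta,C)>\rho_0+\rho$. For a single point $C$, this problem is studied in \cite{KMWB25}.

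\paragraph{Open problems}~\\
For $d/\ln^5(ed)<m\le d$ our bounds may differ by a power of $\ln d$. The estimator is not known to be computable in polynomial time. We do not treat separation in other norms. Lastly, \eqref{eq:lecam} is not tight for every set, as a half-space shows. A formula valid for each individual $C$, which is the ideal described in \cite{BCG18}, is not obtained here.

\section{Proofs of Theorems \ref{t:general}, \ref{t:quad} and \ref{t:wn}}
\subsection{General preparations}
\paragraph{Gaussian concentration}~\\
Let $g$ be standard Gaussian, $G$ an orthogonal projection, $B$ a non-zero symmetric matrix and $x>0$. We use the classical bounds (see \cite{BLM13})
\begin{align}
\PR\big(|Gg|>\sqrt{\rank G}+\sqrt{2x}\big)&\le e^{-x},\label{eq:proj}\\
\PR\big(|g^\top Bg-\tr B|>2\|B\|_F\sqrt x+2\|B\|x\big)&\le2e^{-x}.\label{eq:hw}
\end{align}
For a set of at most $e^H$ symmetric matrices, $H\ge1$, a union bound and integration give
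\begin{equation}\label{eq:max}
\EW\max_B|g^\top Bg-\tr B|\le c\big(\sqrt H\max_B\|B\|_F+H\max_B\|B\|\big)
\end{equation}
with an absolute constant.

\paragraph{Two facts on symmetric matrices}
\begin{lemma}\label{l:sample}
Let $Z$ be a random symmetric $d\times d$ matrix with finitely many values and $\|Z\|\le1$. Let $0<\gamma\le1$ and $M\in\mathbb N$. There are values $Z_1,\dots,Z_M$ of $Z$ whose average $\widehat Z$ satisfies
$$\pm(\widehat Z-\EW Z)\preceq\gamma\,\EW Z^2+\frac{\ln(3d)}{\gamma M}I .$$
\end{lemma}
\begin{proof}
By \cite[Lemma 3.4]{Tro12}, independent random symmetric matrices $X_i$, which may include a constant one, satisfy
$$\EW\tr\exp\Big(\sum_iX_i\Big)\le\tr\exp\Big(\sum_i\ln\EW e^{X_i}\Big).$$
Since $\ln x\le x-1$, and $e^x\le1+x+x^2$ on $[-1,1]$, we have $\ln\EW e^{\pm\gamma Z}\preceq\pm\gamma\EW Z+\gamma^2\EW Z^2$. The trace exponential is monotone. So for independent copies $Z_i$,
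$$\EW\tr\exp\big(\pm\gamma M(\widehat Z-\EW Z)-\gamma^2M\,\EW Z^2\big)\le d .$$
With probability at least $1/3$ both traces are at most $3d$. On this event every eigenvalue of the two exponents is at most $\ln(3d)$.
\end{proof}

\begin{lemma}\label{l:major}
Let $F\succeq0$ and $\beta>0$. Let $W\preceq F+\beta I$ be symmetric with $r$ positive eigenvalues. There are $F'\succeq0$ with $F'\succeq W$ and an orthogonal projection $G$ of rank $r$ such that
$$|F'^{1/2}x|\le|F^{1/2}x|+\sqrt\beta\,|Gx|\qquad\text{for all }x.$$
\end{lemma}
\begin{proof}
Put $A=F+\beta I$. The matrix $A^{-1/2}WA^{-1/2}\preceq I$ has $r$ positive eigenvalues. Let $P$ be the projection on the corresponding eigenspace. Then $A^{-1/2}WA^{-1/2}\preceq P$, so $F'=A^{1/2}PA^{1/2}\succeq W$. Moreover
$$|F'^{1/2}x|=|PA^{-1/2}(Fx+\beta x)|\le|A^{-1/2}Fx|+\beta|PA^{-1/2}x| .$$
The first term is at most $|F^{1/2}x|$, because $\|A^{-1/2}F^{1/2}\|\le1$. The matrix $\sqrt\beta PA^{-1/2}$ has norm at most one and rank $r$. Let $G$ be the projection on its row space.
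\end{proof}

\subsection{Replacing a vector by a covariance matrix}
The matrix $\delta\delta^\top$ of a noise vector $\delta$ has norm of order $d$. The next lemma replaces it by a matrix of polylogarithmic norm with nearly the same quadratic statistics. It holds on a convex symmetric set, so it will apply to half the difference of two residuals, however these depend on each other.

\begin{lemma}\label{l:cov}
Let $1\le H\le d$ and $L=\lceil\log_2(2d/H)\rceil$. Let $\cB$ be a set of at most $3e^H$ symmetric $d\times d$ matrices of norm at most one. There is a closed convex symmetric set $\cK\subseteq\{x:|x|\le3\sqrt d\}$ with the following properties.
\begin{enumerate}
\item If $\xi\sim\mathcal N(0,2I_d)$, then $\PR(\xi\notin\cK)\le\eta/8+e^{-d/2}$.
\item For each $\delta\in\cK$ there is $\Sigma$ with $0\preceq\Sigma\preceq20L^2I$ and
$$|\delta^\top B\delta-\tr(B\Sigma)|\le\tfrac14|B\delta|^2+cHL^3\ln(ed)\qquad\text{for all }B\in\cB.$$
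\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cB'=\{\pm B/12:B\in\cB\}$, so that $\ln|\cB'|\le3H$. For the second property it suffices to find $0\preceq\Sigma\preceq20L^2I$ with
$$\delta^\top(B-3B^2)\delta-\tr(B\Sigma)\le cHL^3\ln(ed)\qquad\text{for all }B\in\cB'.$$
For a probability distribution on $\cB'$ write $\bar B=\EW B$ and $\Gamma=\EW B^2$. By the bilinear minimax theorem, such a $\Sigma$ exists if every distribution satisfies
\begin{equation}\label{eq:dual}
\delta^\top(\bar B-3\Gamma)\delta\le20L^2\tr\bar B_++cHL^3\ln(ed).
\end{equation}

\emph{1. Definition of $\cK$.} For $1\le k\le L$ let $M_k=2^k\lceil4L\ln(3d)\rceil$ and $\gamma_k=1+k/L$. A \emph{history} of length $k$ consists of matrices $B_{j,i}\in\cB'$ for $j\le k$ and $i\le M_j$. It determines
$$\widehat Z_j=\frac1{M_j}\sum_{i=1}^{M_j}(B_{j,i}-\gamma_jB_{j,i}^2),\qquad W_j=\widehat Z_j-2^{1-j}I,\qquad W_0=0 .$$
Call the history \emph{admissible} if $W_j\preceq W_{j-1}+5\cdot2^{-j}I$ for all $1\le j\le k$. In that case, start from $F_0=0$ and apply Lemma \ref{l:major} successively. This gives positive semidefinite matrices $F_j\succeq W_j$ and projections $G_j$, determined by the first $j$ stages, such that
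\begin{equation}\label{eq:rec}
|F_k^{1/2}x|\le\sum_{j=1}^k\sqrt{5\cdot2^{-j}}\,|G_jx| .
\end{equation}
The rank of $G_j$ is the number of positive eigenvalues of $W_j$.

Let $\cK$ consist of the $x$ with $|x|\le3\sqrt d$ such that
\begin{equation}\label{eq:K}
|G_kx|\le\sqrt{2\rank G_k}+c\sqrt{HM_k}
\end{equation}
for all $k\le L$ and all admissible histories of length $k$. There are at most $e^{6HM_k}$ histories of length $k$. So \eqref{eq:proj} and a union bound give the first property when $c$ is large enough.

\emph{2. Choice of a history.} Fix a distribution on $\cB'$. For each $k\le L$ apply Lemma \ref{l:sample} to $Z=B-\gamma_kB^2$, with $\gamma=1/(4L)$ and $M=M_k$. As $\|B\|\le1/12$ and $\gamma_k\le2$, we have $Z^2\preceq2B^2$. We obtain a history of length $L$ with
\begin{equation}\label{eq:sand}
\pm\big(\widehat Z_k-\bar B+\gamma_k\Gamma\big)\preceq\frac{\Gamma}{2L}+2^{-k}I,\qquad k\le L .
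\end{equation}
This has three consequences.
\begin{itemize}
\item Since $\gamma_k-\gamma_{k-1}=1/L$, we get $\widehat Z_k-\widehat Z_{k-1}\preceq3\cdot2^{-k}I$ for $k\ge2$. Also $W_1\preceq0$. So the history is admissible.
\item We have $W_k\preceq\bar B-2^{-k}I$. So $\rank G_k$ is at most the number of eigenvalues of $\bar B$ above $2^{-k}$, which is at most $2^k\tr\bar B_+$.
\item We have $\bar B-3\Gamma\preceq W_L+3\cdot2^{-L}I\preceq F_L+3\cdot2^{-L}I$.
\end{itemize}

\emph{3. Proof of \eqref{eq:dual}.} For $\delta\in\cK$, the bounds \eqref{eq:rec} and \eqref{eq:K} and the rank estimate give
$$|F_L^{1/2}\delta|\le L\sqrt{10\tr\bar B_+}+cL\sqrt{HL\ln(ed)} .$$
Moreover $3\cdot2^{-L}|\delta|^2\le14H$. Squaring and using the third consequence yields \eqref{eq:dual}.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}
Let $c_1>0$ be a small constant depending on $\eta$. If $\rho^2>c_1d$, then $\widehat\theta=X$ works by Markov's inequality. So assume $\rho^2\le c_1d$. By \eqref{eq:cond} we have $\rho\ge1$, hence $d\ge1/c_1$, and we may assume $2e^{-d/2}\le\eta/8$.

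\paragraph{The confidence set}~\\
Adding to $X$, and subtracting from it, an independent standard Gaussian vector gives independent $X',X''\sim\mathcal N(\theta,2I)$. Let $x_0$ be $X''$ rounded to $\mathbb Z^d$. With probability at least $1-e^{-d/2}$ we have $|x_0-\theta|\le4\sqrt d$. We condition on such an $x_0$ and let $\cL$ be the family for the local ball centred there.

Let $\cK$ be the set of Lemma \ref{l:cov} for $\cB=\cB(\cL)\cup\{I\}$. Define $\widehat\Theta$ as the set of $\vartheta\in\R^d$ whose residual $\xi=X'-\vartheta$ satisfies
\begin{equation}\label{eq:conf}
\xi\in\cK,\qquad|\xi^\top B_T\xi-2\tr B_T|\le c\rho^2,\qquad|\ip{\xi}{T\ell(\vartheta)}|\le c\rho\,|\ell(\vartheta)|
\end{equation}
for all charts in $\cL$ and both $T\in\{U,V\}$.

For $\vartheta=\theta$ and $c$ large, the second condition fails with probability at most $\eta/8$, by Markov's inequality and $w(\cL)\le\rho^2$. So does the third, by a Gaussian union bound and $H\le\rho^2$. Thus, with probability at least $1-\eta/2$, we have $|x_0-\theta|\le4\sqrt d$ and $\theta\in\widehat\Theta$.

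The set $\widehat\Theta$ is compact, and \eqref{eq:conf} is a closed condition on $(X',\vartheta)$. So its lexicographically smallest point is measurable. Let $\widehat\theta$ be this point, or $0$ if the set is empty. It remains to prove the following deterministic statement: if $\theta_0,\theta_1\in\widehat\Theta$, $|\theta_0-x_0|\le4\sqrt d$ and $C\in\mathcal C$, then
\begin{equation}\label{eq:goal}
|\dist(\theta_0,C)-\dist(\theta_1,C)|\lesssim\rho .
\end{equation}

Let $\xi_i=X'-\theta_i$, $\bar\theta=(\theta_0+\theta_1)/2$ and $\delta=(\theta_0-\theta_1)/2=(\xi_1-\xi_0)/2$. Since $\cK$ is convex and symmetric, $\delta\in\cK$. For each chart we write
$$a=\ell(\bar\theta),\qquad u=U\delta,\qquad z=\sqrt{|a|^2+|u|^2}.$$

\paragraph{The first axis}~\\
For $T\in\{U,V\}$, the polynomial $Q(x)=\frac12x^\top TUx+\ip{Tb}{x}$ has gradient $T\ell(x)$. Hence, for $i=0,1$,
$$Q(X')-\tr B_T=Q(\theta_i)+\ip{\xi_i}{T\ell(\theta_i)}+\tfrac12\big(\xi_i^\top B_T\xi_i-2\tr B_T\big).$$
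The left side does not depend on $i$. Also $\ell(\theta_i)=a\pm u$ and $Q(\theta_0)-Q(\theta_1)=2\ip{\delta}{Ta}$. So \eqref{eq:conf} gives
\begin{equation}\label{eq:ax1}
|\ip{\delta}{Ta}|\lesssim\rho^2+\rho z .
\end{equation}

\paragraph{The second axis}~\\
We claim that there is $\delta'\in\R^d$ with $|\delta'|\le7\sqrt d$ such that, for all charts in $\cL$ and $T\in\{U,V\}$, and with $u'=U\delta'$,
\begin{align}
|\ip{\delta'}{Ta}|+|\ip{\delta'}{Tu}|&\lesssim\rho z,\label{eq:ax2}\\
|\ip{\delta'}{Tu'}-\ip{\delta}{Tu}|&\le\tfrac12|u|^2+c\rho^2.\label{eq:ax3}
\end{align}
Let $\Sigma$ be the matrix given by Lemma \ref{l:cov} for $\delta$. For $x\in\R^d$ we have $|B_Tx|\le|Ux|$, that is, $B_T^2\preceq B_U$. By \eqref{eq:cond},
\begin{equation}\label{eq:sig}
H\|\Sigma\|\lesssim\rho^2,\qquad|\tr(B_T\Sigma)-\ip{\delta}{Tu}|\le\tfrac14|u|^2+c\rho^2 .
\end{equation}
The choice $B=I$ gives $\tr\Sigma\le\frac54|\delta|^2+c\rho^2\le\frac{49}{4}d$ when $c_1$ is small.

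Draw $\delta'\sim\mathcal N(0,\Sigma)$. Then $|\delta'|\le7\sqrt d$ with probability at least $3/4$. The variables in \eqref{eq:ax2} are centred Gaussian with variance at most $\|\Sigma\|z^2$. So \eqref{eq:ax2} holds for all charts with probability at least $3/4$. Finally, by \eqref{eq:sig} with $T=U$,
$$\|\Sigma^{1/2}B_T\Sigma^{1/2}\|_F^2\le\|\Sigma\|\tr(B_T^2\Sigma)\le\|\Sigma\|\tr(B_U\Sigma)\lesssim\|\Sigma\|(|u|^2+\rho^2).$$
By \eqref{eq:hw} and a union bound, with probability at least $3/4$ all charts satisfy
$$|\ip{\delta'}{Tu'}-\tr(B_T\Sigma)|\le c(\rho|u|+\rho^2)\le\tfrac14|u|^2+c'\rho^2 .$$
With \eqref{eq:sig} this gives \eqref{eq:ax3}. The three events intersect, which proves the claim.

\paragraph{The distance along the ellipse}~\\
Let
$$x(\omega)=\bar\theta+\cos\omega\;\delta+\sin\omega\;\delta' .$$
As $\omega$ runs through half a turn from $0$, this path goes from $\theta_0$ to $\theta_1$. It stays within $13\sqrt d$ of $\theta_0$, hence inside the local ball, and $|\dot x|\le10\sqrt d$.

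The function $\phi(\omega)=\dist(x(\omega),C)$ is Lipschitz. To prove \eqref{eq:goal} it is enough to show $|\phi'(\omega)|\lesssim\rho$ wherever the derivative exists. Fix such an $\omega$ and write $x=x(\omega)$. If $x\in C$, then $\phi$ has a minimum at $\omega$ and $\phi'(\omega)=0$. Otherwise take $\pi$, $p$ and a chart as in \eqref{eq:cover}. The smooth function $|x(\cdot)-\pi|$ dominates $\phi$ and equals it at $\omega$. Therefore
\begin{equation}\label{eq:der}
\rho\,\phi'(\omega)=\ip{p}{\dot x}.
\end{equation}
Write $Vp=\ell(x)+e$ with $|e|\le\rho^2/\sqrt d\le\rho$. In particular $|\ell(x)|\le2\rho$.

We first show that $z\lesssim\rho$ for this chart. We have $\ell(x)=a+\cos\omega\,u+\sin\omega\,u'$. The cross terms in $|\ell(x)|^2$ are
$$\ip au=\ip{\delta}{Ua},\qquad\ip a{u'}=\ip{\delta'}{Ua},\qquad\ip u{u'}=\ip{\delta'}{Uu},$$
and they are bounded by \eqref{eq:ax1} and \eqref{eq:ax2}. By \eqref{eq:ax3} with $T=U$, we have $\big||u'|^2-|u|^2\big|\le\frac12|u|^2+c\rho^2$. Hence
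$$4\rho^2\ge|\ell(x)|^2\ge\tfrac12z^2-c(\rho^2+\rho z).$$
It follows that $z\lesssim\rho$ and $|u'|\lesssim\rho$. For this chart, the right sides of \eqref{eq:ax1}, \eqref{eq:ax2} and \eqref{eq:ax3} are thus all $\lesssim\rho^2$.

Since $U^2+V^2=I$, we can write $p=U^2p+V\ell(x)+Ve$. So
$$\ip p{\dot x}=\ip{Up}{U\dot x}+\ip{V\ell(x)}{\dot x}+\ip{Ve}{\dot x}.$$
The first term is at most $\rho(|u|+|u'|)\lesssim\rho^2$ in absolute value, and the third is at most $10\rho^2$. For the second, the symmetry of $VU$ gives $\ip{\delta}{Vu'}=\ip{\delta'}{Vu}$, and hence
\begin{align*}
\ip{V\ell(x)}{\dot x}={}&-\sin\omega\,\ip{\delta}{Va}+\cos\omega\,\ip{\delta'}{Va}+\cos(2\omega)\,\ip{\delta'}{Vu}\\
&+\sin\omega\cos\omega\,\big(\ip{\delta'}{Vu'}-\ip{\delta}{Vu}\big).
\end{align*}
Each summand is $\lesssim\rho^2$ in absolute value, by \eqref{eq:ax1}--\eqref{eq:ax3} with $T=V$. By \eqref{eq:der}, $|\phi'(\omega)|\lesssim\rho$. This proves \eqref{eq:goal}.

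It remains to deduce \eqref{eq:lecam}. By \eqref{eq:max}, $w(\cL)\le c\sqrt{dH}$. If $H\le d/\ln^3(ed)$, then
\begin{equation}\label{eq:absorb}
H\ln(ed)\ln^3(ed/H)\le H(d/H)^{1/3}\ln^3(ed/H)\le c\sqrt{dH}.
\end{equation}
Both constants are absolute. So $\rho^4\ge c_0dH$ implies \eqref{eq:cond}, and we use the test \eqref{eq:thetest}. \qed

\subsection{Charts for a quadratic map}
\begin{lemma}\label{l:pack}
Let $\Xi(\tau)=\sum_{j=1}^k\tau_j\Xi_j$, where the $\Xi_j$ are real matrices of the same size with $N$ rows. When $\Xi(\tau)$ has rank $N$, let $P_\tau$ be the orthogonal projection on its row space. Let $0<\varepsilon\le1$. If $\nu$ of these projections have pairwise Frobenius distance at least $\varepsilon\sqrt N$, then $\ln\nu\le ck\ln(2/\varepsilon)$, with $c$ absolute.
\end{lemma}
\begin{proof}
Let $r=\lceil100/\varepsilon^4\rceil$ and $h=kr$. The tensor power $\Xi(\tau)^{\otimes h}$ is a polynomial in $\tau$ with at most
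$$D=\binom{h+k}{k}\le(e(r+1))^k$$
monomials, and each coefficient is a matrix with $N^h$ rows. So the ranges of all $P_\tau^{\otimes h}$ lie in one space of dimension at most $DN^h$.

Call the separated projections $P_1,\dots,P_\nu$. For $i\ne j$,
$$0\le\tr(P_iP_j)=N-\tfrac12\|P_i-P_j\|_F^2\le Ne^{-\varepsilon^2/2}.$$
Apply $(\tr A)^2\le\rank A\cdot\tr A^2$ to $A=\sum_iP_i^{\otimes h}$. This gives
$$\nu^2N^{2h}\le DN^h\big(\nu N^h+\nu^2N^he^{-h\varepsilon^2/2}\big),\qquad\text{that is,}\qquad1\le\frac D\nu+De^{-h\varepsilon^2/2}.$$
Since $r\varepsilon^2/2\ge5\sqrt r$ and $r\ge100$, the last term is at most $(e(r+1)e^{-5\sqrt r})^k\le1/2$. Hence $\nu\le2D$.
\end{proof}

\begin{lemma}\label{l:charts}
Let $q:\R^N\to\R^m$ be quadratic and $1\le\rho\le\sqrt d$. For each local ball there is a family $\cL$ of charts with the following properties, where $c$ is absolute.
\begin{enumerate}
\item If $x$ is in the ball and $\pi\ne x$ is a local minimiser of $|x-\cdot|$ on the fibre $q^{-1}(q(\pi))$, then \eqref{eq:cover} holds for some chart in $\cL$.
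\item $\ln|\cL|\le cm\ln(eN)$.
\item If $N=d$, then $w(\cL)\le c(\sqrt{dm}+m\ln(ed))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda\in\R^m$, write the gradient of $\ip\lambda{q(x)}$ as $A_\lambda x+b_\lambda$. Here $A_\lambda$ is symmetric, and $A_\lambda,b_\lambda$ are linear in $\lambda$. For $\sigma>0$ the matrix $\Delta=(A_\lambda^2+\sigma^2(I+A_\lambda)^2)^{1/2}$ is invertible, and
\begin{equation}\label{eq:qchart}
U=\Delta^{-1}A_\lambda,\qquad V=\sigma\Delta^{-1}(I+A_\lambda),\qquad b=\Delta^{-1}b_\lambda
\end{equation}
is a chart.

\emph{1. Approximate multipliers.} Let $x,\pi$ be as in the statement and let $p$ be as in \eqref{eq:cover}. The fibre may be singular at $\pi$, so we use the penalty argument of \cite{McS73}. Take a closed ball around $\pi$ within which $\pi$ minimises the distance to $x$ on the fibre. Let $\pi_i$ minimise
$$|x-y|^2+|y-\pi|^2+i\,|q(y)-q(\pi)|^2$$
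over $y$ in this ball. The minimum is at most $|x-\pi|^2$. So each limit point $y$ of $(\pi_i)$ lies in the fibre and satisfies $|x-y|^2+|y-\pi|^2\le|x-\pi|^2$. Hence $\pi_i\to\pi$.

For large $i$ the gradient therefore vanishes at $\pi_i$. With $x_i=x+\pi-\pi_i$ and $\lambda=i(q(\pi_i)-q(\pi))$, this reads $x_i-\pi_i=A_\lambda\pi_i+b_\lambda$. Write $x_i-\pi_i=\sigma p_i$ with $|p_i|=\rho$ and $\sigma>0$. Then
$$\sigma(I+A_\lambda)p_i=A_\lambda x_i+b_\lambda .$$
So $Vp_i=\ell(x_i)$ for a chart of the form \eqref{eq:qchart}, and $(x_i,p_i)\to(x,p)$.

\emph{2. Discretisation.} Let $x_0$ be the centre of the local ball. To a chart \eqref{eq:qchart} attach the projection $P$ on the row space of $[U,-V,\ell(x_0)]$. This is also the row space of
\begin{equation}\label{eq:pencil}
[A_\lambda,\ -\sigma I-A_{\sigma\lambda},\ A_\lambda x_0+b_\lambda],
\end{equation}
which has rank $N$ and is linear in $(\lambda,\sigma,\sigma\lambda)\in\R^{2m+1}$. Let $\alpha=(2000\,d^{3/2})^{-1}$. Let $\cL$ be a maximal family of charts \eqref{eq:qchart} whose projections are $\alpha$-separated in Frobenius norm. Lemma \ref{l:pack} with $\varepsilon=\alpha/\sqrt N$ gives the second property.

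Put $v=(x_i-x_0,p_i,1)$, so that $1\le|v|\le21\sqrt d$ for large $i$. By step 1, $Pv=0$ for some chart \eqref{eq:qchart}. By maximality, some chart in $\cL$ has $|Pv|\le\alpha|v|$. For this chart let
$$e=\ell(x_i)-Vp_i=[U,-V,\ell(x_0)]\,v=[U,-V,\ell(x_0)]\,Pv .$$
As $\|[U,-V]\|=1$, we have $|\ell(x_0)|\le|e|+|v|$ and
$$|e|\le(1+|\ell(x_0)|)\,\alpha|v|\le(2|v|+|e|)\,\alpha|v| .$$
Since $\alpha|v|\le1/2$, it follows that $|e|\le4\alpha|v|^2\le d^{-1/2}\le\rho^2/\sqrt d$. The family $\cL$ is finite, so one chart serves infinitely many $i$. Letting $i\to\infty$ gives the first property.

\emph{3. Chaining.} Let $N=d$. The matrices $U^2$ and $-UV$ are blocks of $[U,-V]^\top[U,-V]$. This is the projection on the row space of \eqref{eq:pencil} with the last column deleted. Put $\varepsilon_i=2^{-2^i}$ for $i\ge0$. By Lemma \ref{l:pack}, $\cB(\cL)$ contains an $\varepsilon_i\sqrt d$-net in Frobenius norm with at most $\exp(cm2^i)$ elements. Let $B^{(i)}$ be a point of this net nearest to $B$. Let $i_0$ be the first index with $\varepsilon_{i_0}\le1/d$, so that $2^{i_0}\le c\ln(ed)$. Write
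$$B=B^{(0)}+\sum_{i=1}^{i_0}\big(B^{(i)}-B^{(i-1)}\big)+\big(B-B^{(i_0)}\big).$$
The $i$th increment takes at most $\exp(cm2^i)$ values. It has Frobenius norm at most $2\varepsilon_{i-1}\sqrt d$ and operator norm at most $2$. The last term $E$ has $\|E\|_F\le d^{-1/2}$, so $|g^\top Eg-\tr E|\le d^{-1/2}|g|^2+1$. By \eqref{eq:max},
$$w(\cL)\le c\Big(\sqrt{dm}+m+\sum_{i=1}^{i_0}\big(\varepsilon_{i-1}\sqrt{dm2^i}+m2^i\big)+\sqrt d\Big)\le c'\big(\sqrt{dm}+m\ln(ed)\big).\qedhere$$
\end{proof}

\subsection{Conclusion}
\paragraph{Proof of Theorem \ref{t:quad}}~\\
By rescaling, let $n=1$. Let $\mathcal C$ be the collection of non-empty fibres of $q$. Since
$$\dist(\cdot,q^{-1}(S))=\inf_{y\in S}\dist(\cdot,q^{-1}(y)),$$
a bound that is uniform over $\mathcal C$ holds for all $S$. Take $H=cm\ln(ed)$ from Lemma \ref{l:charts} and
$$\rho^2=c'\big(\sqrt{dm}+m\ln^2(ed)\ln^3(ed/m)\big)$$
with $c'$ large. If $\rho^2>d$, then $\widehat\theta=X$ works. Otherwise $H\le d$, and Lemma \ref{l:charts} verifies the assumptions of Theorem \ref{t:general}.

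If $m\le d/\ln^5(ed)$, then $\ln^2(ed)\le(d/m)^{2/5}$. Also $\ln^3(ed/m)\lesssim(d/m)^{1/10}$. So $\rho^2\lesssim\sqrt{dm}$. \qed

\paragraph{Proof of Theorem \ref{t:wn}}~\\
Put $D=(n^2/\mu)^{1/(4t+1)}$, so that
\begin{equation}\label{eq:D}
D^{-t}=\frac{(D\mu)^{1/4}}{\sqrt n}=\Big(\frac{\sqrt\mu}n\Big)^{\frac t{2t+1/2}},\qquad\frac D\mu=\Big(\frac{n^{1/(2t+1)}}\mu\Big)^{\frac{4t+2}{4t+1}} .
\end{equation}
Let $J$ be the largest level with $d=2^{J+1}-4\le D$. Then $d\asymp D$ and $d\le n^2$. By \eqref{eq:range} and \eqref{eq:D}, $\mu\le d/\ln^5(ed)$ when $n_0$ is large.

Identify $\R^d$ with the span of the levels up to $J$, and let $\theta$ be the projection of $f\in B_t(R)$ on it. Then $\|f-\theta\|_{L_2}\le Rd^{-t}$, so $\dist(f,C)$ and $\dist(\theta,C)$ differ by $\lesssim D^{-t}$. It remains to estimate $\dist(\theta,C)$ with error $\lesssim(d\mu)^{1/4}/\sqrt n$.

For kind (A), let $\tilde q=\sum_{j\le J}q^{(j)}\circ P_j$, a quadratic map on $\R^d$. For $y$ in its range put
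$$h(y)=\inf\Big\{\|v\|_{L_2}:\ v\perp\R^d,\ y+\sum_{j>J}q^{(j)}(P_jv)\in S\Big\}\in[0,\infty].$$
By orthogonality, every $x\in\R^d$ satisfies
$$\dist(x,C)=\inf_y\sqrt{\dist(x,\tilde q^{-1}(y))^2+h(y)^2}.$$
The root is $1$-Lipschitz in the distance to the fibre. Theorem \ref{t:quad} for $\tilde q$ controls all fibres at once and gives the required estimate.

For kind (B), $\dist(\theta,C)$ is the distance in $\R^N$ from $\theta$ to a union of fibres of $q$. Rescale to $n=1$. Lemma \ref{l:charts} provides charts with $H\asymp m\ln N=\mu$, and $H\le d/\ln^3(ed)$ for $n_0$ large. By \eqref{eq:max} and \eqref{eq:absorb}, Theorem \ref{t:general} applies with $\rho^2=c\sqrt{dH}\le d$. \qed

\section{Proof of Theorem \ref{t:low}}
\subsection{Description of the Strategy}
We divide the coordinates into $M$ blocks of size $k$. Each block is either zero or carries Ingster's random sign perturbation, slightly below the detection threshold. The null allows only the patterns of active blocks that belong to a code. A typical pattern is far from this code. Yet the code is large enough for its mixture to imitate the mixture over all patterns, which is the soft covering principle of information theory \cite{Wyn75}. We take a code defined by one congruence, so that it can also be described by few equations.

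\subsection{Application to our Problem}
\paragraph{Priors}~\\
Let $n=1$ and write $\theta=(\theta_1,\dots,\theta_M)\in(\R^k)^M$. Put $a=k^{-1/4}/4$ and $r=a\sqrt k$. For $z\in\{0,1\}^M$ let
$$\Theta(z)=\{\theta:\ \theta_b\in z_b\{-a,a\}^k\text{ for all }b\}.$$
Thus $|\theta_b|=rz_b$ on $\Theta(z)$. Let $l=\lceil M/64\rceil$ and $p=2^{M-l}$. For $\alpha_1,\dots,\alpha_M,\beta\in\{0,\dots,p-1\}$ define
$$\cZ=\Big\{z:\ \sum_b\alpha_bz_b\equiv\beta\bmod p\Big\},\qquad
\cZ'=\Big\{z':\ \sum_bz'_b(1-z_b)\ge\frac M8\ \text{ for all }z\in\cZ\Big\}.$$
Let $\Theta_0$ and $\Theta_1$ be the unions of the sets $\Theta(z)$ over $\cZ$ and $\cZ'$. The two priors draw $z$ uniformly from $\cZ$ or $\cZ'$, and then $\theta$ uniformly from $\Theta(z)$.

\paragraph{Statistical distance}
\begin{lemma}\label{l:code}
There is $M_0=M_0(\eta)$ such that for $M\ge M_0$ and every $k$, one can choose $\alpha$ and $\beta$ so that $\cZ$ and $\cZ'$ are non-empty and every test satisfies
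$$\max_{\Theta_0}\PR_\theta(\varphi=1)+\max_{\Theta_1}\PR_\theta(\varphi=0)\ge\frac{1+\eta}2 .$$
\end{lemma}
\begin{proof}
Draw $\alpha_1,\dots,\alpha_M,\beta$ independently and uniformly. The events $\{z\in\cZ\}$ have probability $1/p$. They are pairwise independent, because the difference of two distinct patterns has an entry $\pm1$.

Let $f_z$ be the density of $X$ when $\theta$ is uniform on $\Theta(z)$. It is a product of block densities $g_{z_b}$, and
$$\int\frac{g_1^2}{g_0}=\cosh(a^2)^k\le e^{ka^4/2}=e^{1/512}.$$
Consequently
$$\int\frac{g_0^2+g_1^2}{g_0+g_1}=1+\frac12\int\frac{(g_1-g_0)^2}{g_0+g_1}\le e^{1/512}.$$
Put $\bar f=2^{-M}\sum_zf_z$ and $\tilde f=2^{-l}\sum_{z\in\cZ}f_z$, so that $\EW\tilde f=\bar f$. The Cauchy--Schwarz inequality and pairwise independence give
$$\EW\|\tilde f-\bar f\|_{L_1}^2\le\EW\int\frac{(\tilde f-\bar f)^2}{\bar f}\le2^{-l-M}\sum_z\int\frac{f_z^2}{\bar f}=2^{-l}\Big(\int\frac{g_0^2+g_1^2}{g_0+g_1}\Big)^M\le2^{-l}e^{M/512}.$$
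By a union bound and Hoeffding's inequality, the expected proportion of patterns outside $\cZ'$ is at most
$$2^l\,\PR\big(\mathrm{Bin}(M,\tfrac14)<M/8\big)\le2^le^{-M/32}.$$

Both bounds tend to zero as $M\to\infty$. Let $\varepsilon=(1-\eta)/4$. For $M\ge M_0$, some choice of $\alpha,\beta$ makes both $\|\tilde f-\bar f\|_{L_1}$ and this proportion at most $\varepsilon$. Then $|\int\tilde f-1|\le\varepsilon$, and both sets are non-empty. The density of $X$ under either prior is within $2\varepsilon$ of $\bar f$ in $L_1$. So the two mixtures are at total variation distance at most $2\varepsilon$, and the errors of any test sum to at least $1-2\varepsilon$.
\end{proof}

Suppose we append further coordinates, set them to zero on $\Theta_1$, and give them arbitrary values on each point of $\Theta_0$. If these values are small enough, the sum of the errors stays above $\eta$. We use this twice below.

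\paragraph{Conclusion for part (i)}~\\
By rescaling, let $n=1$. Put $M=\lfloor m/4\rfloor$. If $M<M_0$, take $C=\{\theta:|\theta|^2=0\}$, which lies in all three classes. The uniform prior on $\{\pm c\,d^{-1/4}\}^d$ has $\chi^2$-divergence at most $e^{c^4/2}-1$ from the null. For small $c\le 1/4$ this gives $\rho^\ast(C)\gtrsim d^{1/4}\gtrsim(dm)^{1/4}$.

Now let $M\ge M_0$ and $k=\lfloor d/M\rfloor-2\ge d/(4M)$. In each case below, coordinates that are not mentioned are unconstrained, and $\Theta_1$ is at distance at least
\begin{equation}\label{eq:sep}
\frac{r\sqrt M}8=\frac{(kM^2)^{1/4}}{32}\gtrsim(dm)^{1/4}
\end{equation}
from the null. Lemma \ref{l:code} then gives the claim.

\emph{Convex null.} Let
$$C_0=\conv\{\theta:\ |\theta_b|\le rz_b\text{ for all }b,\text{ for some }z\in\cZ\}\supseteq\Theta_0 .$$
This compact set is invariant under orthogonal maps of each block. So membership depends only on the $M$ values $|\theta_b|^2$. Let $\theta'\in\Theta(z')$ with $z'\in\cZ'$. For $\theta$ in the generating set,
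$$\ip{\theta'}{\theta'-\theta}\ge r^2\sum_bz'_b(1-z_b)\ge r^2M/8 .$$
By linearity the bound $r^2M/8$ holds on all of $C_0$. Since $|\theta'|\le r\sqrt M$, we obtain the distance \eqref{eq:sep}.

\emph{System of equations.} Use $2M$ further coordinates $u,v\in\R^M$. For small $\varepsilon>0$ impose the $3M+1\le m$ equations
$$u_b(u_b-\varepsilon)=0,\qquad v_b(v_b-\varepsilon)=0,\qquad\varepsilon|\theta_b|^2=r^2u_b,\qquad\sum_b\alpha_bu_b-p\sum_bv_b=\varepsilon\beta .$$
Every solution has $u/\varepsilon\in\cZ$, hence $\theta\in C_0$. Conversely, for $z\in\cZ$ the integer $(\sum_b\alpha_bz_b-\beta)/p$ lies between $0$ and $M$. So each point of $\Theta_0$ extends to a solution with $|(u,v)|\le\varepsilon\sqrt{2M}$.

\emph{Union of subspaces.} Let
$$E=\bigcup_{z\in\cZ}\{\theta:\ \theta_b=0\text{ whenever }z_b=0\}\supseteq\Theta_0 .$$
Membership again depends only on the values $|\theta_b|^2$. The distance from $\Theta_1$ is at least $r\sqrt{M/8}$.

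\paragraph{Conclusion for part (ii)}~\\
Let $D$ be as in \eqref{eq:D}, and let $d=2^{J+1}-4$ be maximal with $d\le c_2D$, for a small constant $c_2\le1$. We place the priors, multiplied by $1/\sqrt n$, on the first $d$ coefficients. We will have $M\le\mu$, and $\mu\le d$ for $n_0$ large. So every function in the support of the priors has Sobolev norm at most
$$d^t\,\frac{(d\mu)^{1/4}}{\sqrt n}\le c_2^{t+1/4}\le\frac R2 .$$
For kind (A), use the convex null of part (i). Its functionals are sums of squared coefficients, so it is of kind (A). The separation is $\gtrsim(dm)^{1/4}/\sqrt n\asymp D^{-t}$.

For kind (B), let
$$\nu=\lfloor(m-1)/3\rfloor,\qquad h=\lfloor\log_2(N/d)\rfloor-1,\qquad M=\nu h,\qquad k=\lfloor d/M\rfloor .$$
Since $d\le N^{1/(4t+1)}$, for $n_0$ large we have $h\asymp\ln N$, $M\asymp\mu$ and $M_0\le M\le\mu$. Split the blocks into $\nu$ groups of $h$ blocks, and write $z=(z^1,\dots,z^\nu)$ accordingly. Identify each $\zeta\in\{0,1\}^h$ with the integer that it represents in base two.

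For each group $i$ and each $\zeta$, introduce a variable $u_{i,\zeta}$. It ranges over the vectors of $(\R^k)^M$ supported on the blocks of group $i$ selected by $\zeta$. These variables have total dimension at most $2^hd\le N-d$, so we can store them in the coefficients $d+1,\dots,N$. Let $C$ be the set on which, for some $z\in\cZ$,
$$\Big|\varepsilon\theta-\sum_{i,\zeta}u_{i,\zeta}\Big|^2=0\qquad\text{and}\qquad\sum_\zeta(\zeta-z^i)^2|u_{i,\zeta}|^2=0\quad\text{for all }i\le\nu .$$
This is a condition on $3\nu+1\le m$ quadratic forms: the first one displayed, and for each $i$ the sums $\sum_\zeta|u_{i,\zeta}|^2$, $\sum_\zeta\zeta|u_{i,\zeta}|^2$ and $\sum_\zeta\zeta^2|u_{i,\zeta}|^2$.

On $C$ we have $\varepsilon\theta=\sum_iu_{i,z^i}$, so $\theta\in E$. Conversely, every $\theta\in E$ extends to a point of $C$ with $|u|=\varepsilon|\theta|$. For small $\varepsilon$, the extensions of the null prior stay in $B_t(R)$, and the sum of the errors stays above $\eta$. The alternatives are at distance at least $r\sqrt{M/(8n)}\gtrsim(d\mu)^{1/4}/\sqrt n\asymp D^{-t}$ from $C$. \qed

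\begin{thebibliography}{99}
\bibitem{APV26} P.~Abdalla, G.~Paouris and R.~Vershynin. On the geometry of Gaussian mean shift detection. arXiv:2611.14264 (2026).
\bibitem{Alo03} N.~Alon. Problems and results in extremal combinatorics I. \emph{Discrete Math.} 273 (2003).
\bibitem{Bar02} Y.~Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} 8 (2002).
\bibitem{BCG18} G.~Blanchard, A.~Carpentier and M.~Gutzeit. Minimax Euclidean separation rates for testing convex hypotheses in $\R^d$. \emph{Electron. J. Stat.} 12 (2018).
\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BN13} A.~D.~Bull and R.~Nickl. Adaptive confidence sets in $L^2$. \emph{Probab. Theory Related Fields} 156 (2013).
\bibitem{Car15} A.~Carpentier. Testing the regularity of a smooth signal. \emph{Bernoulli} 21 (2015).
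\bibitem{CD13} L.~Comminges and A.~S.~Dalalyan. Minimax testing of a composite null hypothesis defined via a quadratic functional in the model of regression. \emph{Electron. J. Stat.} 7 (2013).
\bibitem{DK01} P.~L.~Davies and A.~Kovac. Local extremes, runs, strings and multiresolution. \emph{Ann. Statist.} 29 (2001).
\bibitem{GP05} G.~Gayraud and C.~Pouet. Adaptive minimax testing in the discrete regression scheme. \emph{Probab. Theory Related Fields} 133 (2005).
\bibitem{Gut19} M.~Gutzeit. Minimax $L_2$-separation rate in testing the Sobolev-type regularity of a function. arXiv preprint, January 2019.
\bibitem{Hau95} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69 (1995).
\bibitem{IS03} Yu.~I.~Ingster and I.~A.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
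\bibitem{JN02} A.~Juditsky and A.~Nemirovski. On nonparametric tests of positivity/monotonicity/convexity. \emph{Ann. Statist.} 30 (2002).
\bibitem{KMWB25} L.~Kania, T.~Manole, L.~Wasserman and S.~Balakrishnan. Testing imprecise hypotheses. arXiv:2510.20717 (2025).
\bibitem{KZ21} V.~Koltchinskii and M.~Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
\bibitem{LLR26} Z.~Lai, L.-H.~Lim and J.~Ren. Pierce--Birkhoff conjecture is false. arXiv:2609.10420 (2026).
\bibitem{McS73} E.~J.~McShane. The Lagrange multiplier rule. \emph{Amer. Math. Monthly} 80 (1973).
\bibitem{Pis81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.
\bibitem{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
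\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).
\bibitem{Wyn75} A.~D.~Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21 (1975).
\end{thebibliography}

\end{document}
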